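# Existence and absence of hidden-bottom pentaquark bound states from variational bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pentaquark $Q\bar Qqqq$ in the spin-independent, color-additive quark model, with all five particles moving, full color mixing and the Pauli principle. Let $M$ and $m$ be the heavy and light quark masses. With linear confinement alone, we prove that the channel with isospin $1/2$ and light-quark spin $3/2$ has a bound state below all of its exact thresholds for $13.9\le M/m\le64$. This level is a quartet with $J^P=\frac12^-,\frac32^-,\frac32^-,\frac52^-$. With the color-Coulomb force alone, we prove that no channel has a bound state for $M/m\ge12$: the spectrum starts exactly at the quarkonium–baryon threshold. Both ranges contain the usual bottom-to-light constituent mass ratios. Neither reaches charm.

## I. Introduction

Whether five quarks can bind is a basic question for any model of the strong force. It became concrete when LHCb observed $P_c(4312)^+$, $P_c(4440)^+$ and $P_c(4457)^+$ in the $J/\psi\,p$ spectrum [1].

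Zhu, Liu, Huang and Qiao [2] described these states, and predicted their bottom partners, with a variational ansatz modeled on the hydrogen molecule. They favored a multiplet with light-quark spin $s_\ell=3/2$. Their calculation keeps the heavy quarks at rest, omits confinement and lists the color configurations separately. Its optimal heavy-quark distance is zero, where the energy diverges, so that distance is set to 1 fm by hand. It therefore leaves open whether the Hamiltonian has a pentaquark bound state at all.

Several other approaches have been pursued. Takeuchi and Takizawa [3] singled out the color-octet configuration with $I=1/2$, $s_\ell=3/2$. They noted that it gains attraction from quark antisymmetrization and from the color-magnetic force, and found a $5/2^-$ bound state for charm and bottom using single-Gaussian hadrons. This is the closest precedent for our existence theorem. Hidden-bottom binding was also found numerically in a chiral quark model [4], and weakly bound spin-$5/2$ pentaquarks appear in neural-network calculations [5]. Ref. [6] reported hidden-charm binding that disappears without the color-magnetic force, while Ref. [7] found no resonances at the observed masses. Pictures based on shared light quarks [8], meson exchange [9] and Born–Oppenheimer potentials [10,11] have also been developed. Ref. [11] identifies the $P_c$ states with an $s_\ell=3/2$ quartet, assuming potentials that cross below threshold.

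To our knowledge, none of this work proves binding or its absence. A trial energy below an approximate threshold may still lie above the exact one. Conversely, the usual Hall–Post lower bounds cannot exclude binding once colors mix [12]. For Coulomb forces, Assi, Grebe and Wagman [13] treat products of color singlets analytically, but use equal-mass Monte Carlo calculations for general color states.

In this paper we settle the hidden-bottom problem for each of the two spin-independent forces in the Hamiltonian of Ref. [2]. The Coulomb force retained there does not bind. The confining force omitted there does, in a channel with $s_\ell=3/2$. Sec. II gives the color algebra, the thresholds and the test function. Sec. III proves and discusses the two theorems, and Sec. IV concludes. The decimals in the proofs are evaluations of the displayed closed formulas.

## II. Formulae

### A. Five-quark system

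Label the light quarks $1,2,3$, the heavy quark $a$ and the heavy antiquark $b$. With $T_k=\lambda_k/2$,

$$
H=\sum_k\frac{p_k^2}{2m_k}+\sum_{k<l}T_k\!\cdot\!T_l\Big(\frac{\alpha_s}{r_{kl}}-\frac34\sigma r_{kl}\Big). \tag{1}
$$

It acts on color singlets, with rest masses and center-of-mass motion removed. A constant in the pair potential would shift the pentaquark and all its thresholds equally.

The singlet color space has dimension three. For $k\in\{1,2,3,a\}$, let $e_k$ be the unit vector in which $k$ and $b$ form a singlet, and put $\Lambda_k=|e_k\rangle\langle e_k|$. Choose the signs so that a color transposition acts as minus the corresponding permutation of the $e_k$. Then $e_k\cdot e_l=-1/3$ for $k\ne l$, and the Fierz identity gives

$$
T_k\!\cdot\!T_b=\tfrac16-\tfrac32\Lambda_k,\qquad
T_k\!\cdot\!T_l=-\tfrac23+\tfrac38|e_k-e_l\rangle\langle e_k-e_l| . \tag{2}
$$

$H$ commutes with joint permutations of the light colors and positions. The Pauli principle ties this symmetry to spin and isospin. For $I=1/2$, $s_\ell=3/2$, the color–space function must lie in the two-dimensional representation of $S_3$. We call this the *mixed sector*. There, a light baryon accompanying a quarkonium cannot be in its symmetric orbital ground state.

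### B. Thresholds for linear confinement

In this subsection and the next, $\alpha_s=0$, $m=\sigma=1$ and $z=m/M$. The energy unit is $(\sigma^2/m)^{1/3}$.

Let $E_{\rm op}$ be the sum of the exact $\bar Qq$ and $Qqq$ ground energies. Let $E_{\rm hid}$ be the $Q\bar Q$ ground energy plus the lowest $qqq$ energy of mixed orbital symmetry. The interaction between clusters does not decay, so we first check that the continuum cannot start below these values.

**Lemma 1.** *In the mixed sector, $H$ has no essential spectrum below $E_{\rm th}=\min(E_{\rm op},E_{\rm hid})$.*

*Proof.* By Crofton's formula, $r_{kl}$ is the measure of the planes separating $k$ from $l$. Let $\mu_S$ be the measure of the planes splitting the particles into a proper subset $S\ni b$ and its complement. On singlets the potential is

$$
V=\sum_S\mu_S\,\tfrac34C_S ,
$$

where $C_S$ is the color Casimir of $S$. For $S=\{b,k\}$ we have $\frac34C_S=\frac94(1-\Lambda_k)$, and we write $\mu_k=\mu_S$. For all other $S$, $1\le\frac34C_S\le\frac52$.

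Put $W=\sum_S\mu_S$ and $|X|^2=\sum r_{kl}^2$, so that $W\ge|X|/\sqrt{10}$. Let $\delta_k$ be the sum of the four distances inside $\{b,k\}$ and inside its complement. Then

$$
W-\mu_k\le\delta_k\le4(W-\mu_k).
$$

Fix $0<\varepsilon<1$ and a small $\eta>0$. There are two kinds of region.

(i) Suppose $\delta_k\le2\eta|X|$. Write $V=\frac94\mu_k(1-\Lambda_k)+V'$, with $0\le V'\le\frac52\delta_k$. The Schwarz inequality for $V'$ gives

$$
V\ge(1-\varepsilon)V_k\Lambda_k+\Big(\frac94\mu_k-\frac{5\delta_k}{2\varepsilon}\Big)(1-\Lambda_k).
$$

Here $V_k=\langle e_k|V|e_k\rangle$ is the potential of two noninteracting hadrons. For small $\eta$, the last coefficient exceeds a positive multiple of $|X|$.

(ii) Suppose all $\delta_k\ge\eta|X|$. Let $\mu_k\ge\mu_l$ be the two largest of $\mu_1,\mu_2,\mu_3,\mu_a$. Since $\Lambda_k+\Lambda_l\le4/3$, their terms contribute at least $\frac32\mu_l$. Hence $V\ge\frac12(W-\mu_k)\ge\eta|X|/8$.

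Apply the IMS localization formula [14] to the ball $|X|<2L$ and to these regions outside $|X|=L$. Choose the cutoff for $k=a$ symmetric in the light quarks, so that it preserves the sector. The localization error is $O(L^{-2})$. For large $L$, each exterior piece has energy at least $(1-\varepsilon)E_{\rm th}$. The interior piece of a Weyl sequence tends to zero by Rellich's theorem. Letting $L\to\infty$ and then $\varepsilon\to0$ proves the claim. ∎

Let $\epsilon_0=2.338107\ldots$ be the ground energy of $p^2+r$, which is minus the first zero of the Airy function.

**Lemma 2.** *Put $\tau=\frac{121}{196}(\frac12+z)$ and $\tau'=1-\frac{32}{49}(\frac12+z)$. For $0<z\le1$,*

$$
E_{\rm op}\ge\mathcal E_{\rm op}(z)=\epsilon_0\Big[\Big(\frac{1+z}2\Big)^{1/3}+2\Big(\frac\tau4\Big)^{1/3}+\Big(\frac{\tau'}4\Big)^{1/3}\Big], \tag{3}
$$

$$
E_{\rm hid}\ge\mathcal E_{\rm hid}(z)=\epsilon_0z^{1/3}+4.608. \tag{4}
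$$

*Proof.* The ground energy of $Ap^2+Br$ is $\epsilon_0(AB^2)^{1/3}$. This gives the two meson terms. For the baryons we use Hall–Post decompositions, in the improved form of Refs. [12,15].

For $Qqq$, let $\pi_2,\pi_3$ be conjugate to $\mathbf r_2-\mathbf r_3$ and $\frac12(\mathbf r_2+\mathbf r_3)-\mathbf r_a$. The momenta $\pi_\pm=(7\pi_3\pm8\pi_2)/11$ are conjugate to $\mathbf r_2-\mathbf r_a$ and $\mathbf r_3-\mathbf r_a$, respectively. The internal kinetic energy is

$$
\pi_2^2+\tfrac12(\tfrac12+z)\pi_3^2=\tau(\pi_+^2+\pi_-^2)+\tau'\pi_2^2 .
$$

Combining each term with its pair potential $r/2$ gives (3).

For $qqq$, the internal Hamiltonian is $\sum_{i<j}(\frac23p_{ij}^2+\frac12r_{ij})$, with $p_{ij}=(p_i-p_j)/2$. The three transpositions sum to zero in the mixed representation. The energy is therefore at least $\frac32\,6^{-1/3}(\epsilon_0+\epsilon_1)$, where $\epsilon_1$ is the lowest $P$-wave level of $p^2+r$.

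The positive reduced radial function $r^2\exp(-\sqrt2\,r^{3/2}/3)$ has $P$-wave local energy

$$
\frac9{2\sqrt{2r}}+\frac r2\ge3\Big(\frac{81}{64}\Big)^{1/3}>3.245 .
$$

Barta's inequality gives $\epsilon_1>3.245$, and (4) follows. ∎

### C. Test function

Use the coordinates

$$
\xi_1=\mathbf r_1-\mathbf r_b,\quad \xi_2=\mathbf r_2-\mathbf r_3,\quad \xi_3=\tfrac12(\mathbf r_2+\mathbf r_3)-\mathbf r_a,\quad \xi_4=\mathbf r_b-\mathbf r_a+\tfrac1{10}\xi_1-\tfrac15\xi_3 .
$$

Let $G=\sum_nc_nG_n$, where the $G_n\propto\exp(-\frac12\sum_jA_j\xi_j^2)$ are normalized and have the following exact parameters.

| $n$ | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $c_n$ |
|---|---|---|---|---|---|
| 1 | 0.6 | 0.36 | 0.81 | 0.16 | 1 |
| 2 | 1.7 | 0.42 | 0.945 | 0.16 | 0.47 |
| 3 | 0.7 | 0.70 | 1.575 | 0.16 | 0.64 |

A tilde denotes the exchange $\mathbf r_1\leftrightarrow\mathbf r_2$. Following Heitler and London [16], take

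$$
\Psi=G\,e_1-\tilde G\,e_2 . \tag{5}
$$

Since $G$ is symmetric in 2 and 3, the three versions of $Ge_1$ carry the permutation representation times the sign representation. Their differences are of mixed symmetry. Thus $\Psi$ lies in the mixed sector, with orbital quantum numbers $0^+$.

Equation (2) gives $V_1=r_{1b}+\frac12(r_{23}+r_{2a}+r_{3a})$ and $\langle e_1|V|e_2\rangle=-\frac13V_{12}$, where

$$
V_{12}=r_{1b}+r_{2b}-r_{12}+\tfrac12(r_{13}+r_{23}+r_{1a}+r_{2a}+r_{3a}-r_{3b}-r_{ab}). \tag{6}
$$

*Direct terms.* For a pair $G_n,G_{n'}$ with exponents $A,A'$, put

$$
s_j=(A_j+A_j')^{-1},\qquad\theta_j=A_j's_j,\qquad q_j=A_jA_j's_j .
$$

Their overlap is $O=\prod_j(4q_js_j)^{3/4}$. A centered Gaussian vector of variance $\nu$ per component has mean length $\sqrt{8\nu/\pi}$. The direct matrix element of $H$ is therefore $O(D^0+zD^1)$, with

$$
\begin{aligned}
D^0&=\tfrac32\big(q_1+2q_2+\tfrac12q_3+0.03q_4\big)+\sqrt{8/\pi}\,\Big(\sqrt{s_1}+\tfrac12\sqrt{s_2}+\sqrt{s_3+s_2/4}\Big),\\
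D^1&=\tfrac32(q_1+q_3+1.45q_4).
\end{aligned} \tag{7}
$$

*Exchange terms.* The exchange acts as $\xi\to\xi-t\,u$, where $u=\mathbf r_1-\mathbf r_2=w\cdot\xi$ and

$$
t=(1,-1,-0.5,0.2),\qquad w=(0.9,-0.5,-0.8,1).
$$

Define

$$
N=\sum w_j^2s_j,\quad h=\sum t_j^2q_j,\quad g=1-\sum\theta_jw_jt_j,\quad\Delta=g^2+hN .
$$

With $y_j=\xi_j-\theta_jt_ju$, the exponent of $G_n\tilde G_{n'}$ is $-\frac12(\sum y_j^2/s_j+hu^2)$, subject to the single constraint $w\cdot y=gu$. Conditioning these independent Gaussians on the constraint gives the overlap $O\Delta^{-3/2}$. It also gives the variance of any combination $\ell\cdot\xi$:

$$
\nu(\ell)=\sum\ell_j^2s_j+\frac{N\beta^2+2g\beta\gamma-h\gamma^2}{\Delta},\qquad
\beta=\sum\ell_j\theta_jt_j,\quad\gamma=\sum\ell_jw_js_j . \tag{8}
$$

The same calculation in momentum space interchanges $t\leftrightarrow w$ and $s\leftrightarrow q$. For $d=\partial\xi/\partial\mathbf r_k$, the exchange element of $p_k^2$ divided by the exchange overlap is $3\kappa_k$, where

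$$
\kappa_k=\sum d_j^2q_j+\frac{h\beta'^2-2g\beta'\gamma'-N\gamma'^2}{\Delta},\qquad
\beta'=\sum d_j(1-\theta_j)w_j,\quad\gamma'=\sum d_jt_jq_j . \tag{9}
$$

The required vectors are the following, with the other separations obtained as differences.

| $k$ | $\ell$ for $\mathbf r_k-\mathbf r_a$ | $d$ |
|---|---|---|
| 1 | $(0.9,0,0.2,1)$ | $(1,0,0,0.1)$ |
| 2, 3 | $(0,\pm0.5,1,0)$ | $(0,\pm1,0.5,-0.1)$ |
| $b$ | $(-0.1,0,0.2,1)$ | $(-1,0,0,0.9)$ |
| $a$ | $0$ | $(0,0,-1,-0.8)$ |

Let $\bar V_{12}$ be (6) with each $r_{kl}$ replaced by $\sqrt{8\nu_{kl}/\pi}$, and put

$$
X^0=\tfrac32(\kappa_1+\kappa_2+\kappa_3)+\bar V_{12},\qquad X^1=\tfrac32(\kappa_a+\kappa_b),\qquad\omega=\tfrac13\Delta^{-3/2}.
$$

The minus sign in (5) cancels that of $e_1\cdot e_2$. Hence, exactly,

$$
\langle H\rangle_\Psi=\frac{\sum_{n,n'}c_nc_{n'}O\,[D^0+\omega X^0+z(D^1+\omega X^1)]}{\sum_{n,n'}c_nc_{n'}O\,(1+\omega)} . \tag{10}
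$$

The summands are symmetric in $n,n'$.

## III. Results and discussion

### A. Confinement binds the pentaquark

**Theorem 1.** *Let $\alpha_s=0$, $\sigma>0$ and $13.9\le M/m\le64$. In the channel $I=1/2$, $s_\ell=3/2$, the Hamiltonian (1) has an isolated eigenvalue with zero orbital angular momentum and negative total parity. It lies strictly below all thresholds of that channel and obeys*

$$
E\le\Big(5.1330+1.5073\,\frac mM\Big)\Big(\frac{\sigma^2}m\Big)^{1/3}. \tag{11}
$$

*Proof.* Equations (7)–(9) give Table I.

**Table I.** Matrix elements, correct to one unit in the last place.

| $nn'$ | 11 | 22 | 33 | 12 | 13 | 23 |
|---|---|---|---|---|---|---|
| $\Delta$ | 2.65474 | 4.72468 | 3.67709 | 3.18237 | 2.99900 | 3.58754 |
| $\nu_{1b}$ | 1.13725 | 0.48823 | 0.89088 | 1.06785 | 1.02434 | 0.47902 |
| $\nu_{2b}$ | 1.13725 | 0.48823 | 0.89088 | 0.50376 | 0.99789 | 0.92091 |
| $\nu_{12}$ | 1.71101 | 0.84651 | 1.11102 | 1.30795 | 1.41790 | 1.09816 |
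| $\nu_{13}$ | 1.71047 | 1.31351 | 0.96082 | 1.51034 | 1.07430 | 0.98978 |
| $\nu_{23}$ | 1.71047 | 1.31351 | 0.96082 | 1.51030 | 1.47280 | 1.28298 |
| $\nu_{1a}$ | 1.23653 | 0.90841 | 0.72799 | 1.08323 | 0.76591 | 0.69191 |
| $\nu_{2a}$ | 1.23653 | 0.90841 | 0.72799 | 1.06194 | 1.15253 | 0.98905 |
| $\nu_{3a}$ | 0.95977 | 0.82277 | 0.49464 | 0.88600 | 0.65283 | 0.61779 |
| $\nu_{3b}$ | 1.76289 | 1.29969 | 1.18379 | 1.52161 | 1.42584 | 1.14329 |
| $\nu_{ab}$ | 1.24054 | 0.87795 | 0.92724 | 1.05386 | 1.07897 | 0.82865 |
| $\kappa_1+\kappa_2+\kappa_3$ | 0.67227 | 0.92083 | 1.07146 | 0.77445 | 0.82028 | 0.98352 |
| $O$ | 1 | 1 | 1 | 0.81571 | 0.84594 | 0.78677 |
| $\omega$ | 0.07706 | 0.03246 | 0.04727 | 0.05872 | 0.06418 | 0.04905 |
| $D^0$ | 5.26159 | 5.44990 | 5.31612 | 5.03883 | 5.06878 | 5.01836 |
| $D^1$ | 1.23150 | 2.15775 | 1.88025 | 1.49345 | 1.46097 | 1.80369 |
| $X^0$ | 5.01969 | 4.55940 | 4.78803 | 4.67979 | 4.75270 | 4.64126 |
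| $X^1$ | 0.92980 | 1.20777 | 1.45070 | 1.04303 | 1.11881 | 1.30370 |

Substituting in (10),

$$
\langle H\rangle_\Psi=5.13296+1.50725\,z .
$$

Rounding affects each coefficient by less than $3\times10^{-5}$. Thus $\langle H\rangle_\Psi<U(z)=5.1330+1.5073z$. At the ends of the interval $1/64\le z\le0.072$, Lemma 2 gives

| $z$ | $U$ | $\mathcal E_{\rm op}$ | $\mathcal E_{\rm hid}$ |
|---|---|---|---|
| $1/64$ | $<5.1566$ | $>5.1612$ | $>5.192$ |
| $0.072$ | $<5.24153$ | $>5.24172$ | $>5.58$ |

Both threshold bounds are concave in $z$, being positive combinations of cube roots of affine functions. Since $U$ is affine, $U<E_{\rm th}$ on the whole interval, which contains $z=1/13.9$.

Lemma 1 and the min–max principle, applied with orbital quantum numbers $0^+$, now give an isolated eigenvalue below $U$. The intrinsic parity of the antiquark makes the total parity negative. ∎

### B. The color-Coulomb force does not bind it

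Now take $\sigma=0$ and units $m=\alpha_s=1$. Let $\mathbf r=\mathbf r_a-\mathbf r_b$, and measure the light positions $\mathbf x_i$ from the midpoint of the heavy pair. The singlet–octet coupling involves

$$
f(\mathbf x)=|\mathbf x+\mathbf r/2|^{-1}-|\mathbf x-\mathbf r/2|^{-1}.
$$

**Lemma 3.** *Let $F(|\mathbf x|)$ be the average of $f^2$ over the directions of $\mathbf r$. For every $r$, $F\le1.18\,p^2$ on $L^2(\mathbb R^3)$.*

*Proof.* Put $\zeta=\ln(2x/r)$. The multipole expansion gives $x^2F=\sum_{l\ \rm odd}U_l$, with

$$
U_l=\frac4{2l+1}\begin{cases}e^{(2l+2)\zeta},&\zeta<0,\\ e^{-2l\zeta},&\zeta>0,\end{cases}
\qquad\int U_l\,d\zeta=\frac2{l(l+1)} .
$$

The best constant in $U_l/x^2\le Cp^2$ is the norm of the $S$-wave Birman–Schwinger kernel $\sqrt{U_l(\zeta)}\,e^{-|\zeta-\zeta'|/2}\sqrt{U_l(\zeta')}$. For $l=1$, its squared Hilbert–Schmidt norm is $\frac4{45}+\frac8{27}+\frac{32}{135}=\frac{28}{45}$. For $l\ge3$, the traces sum to $2\ln2-1$. Finally, $\sqrt{28/45}+2\ln2-1<1.18$. ∎

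**Theorem 2.** *Let $\sigma=0$, $\alpha_s>0$ and $M/m\ge12$. Fix any permutation symmetry of the light quarks. Let $E_B$ be the bottom of the color-singlet $qqq$ spectrum with that symmetry. Then, in this sector,*

$$
\inf\operatorname{spec}H=E_*\equiv-\tfrac49M\alpha_s^2+E_B, \tag{12}
$$

*and $E_*$ is not an eigenvalue.*

We project on the ground state of the heavy pair, as Gridnev and Greiner did for hydrogen–antihydrogen [17]. The baryon wave function is never needed. We use only $E_B\le0$, which follows by dilation.

*Proof.* Write $e_i=-\frac13e_a+\frac{2\sqrt2}3u_i$. The unit vectors $u_i$ lie at $120^\circ$ in the octet–octet plane, so their projectors satisfy $\sum_i\Pi_i=\frac32$. With $P=\sum p_i$, the kinetic energy is $p_r^2/M+\frac12\sum p_i^2+P^2/4M$. Equation (2) gives the singlet and octet blocks

$$
H_{11}=h_Q+h_B+\frac{2M+3}{12M}P^2,\qquad V_{81}=\frac{\sqrt2}3\sum_if(\mathbf x_i)\,u_i,
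$$

$$
V_{88}=\frac1{6r}+\sum_i\left[\frac{\frac16-\frac43\Pi_i}{r_{ib}}+\frac{-\frac23+\frac13\Pi_i}{r_{ia}}+\frac{\frac13-\Pi_i}{r_{jk}}\right].
$$

Here $\{i,j,k\}=\{1,2,3\}$, $h_B$ is the internal baryon Hamiltonian, and $h_Q=p_r^2/M-4/(3r)$. The ground state $\phi$ of $h_Q$ has energy $-4M/9$, excitation gap $M/3$ and $\langle r^2\rangle=27/(4M^2)$.

Product states of color $e_a$ with small $P$ show that $\inf\operatorname{spec}H\le E_*$. For the converse, decompose an arbitrary state as

$$
\Psi=(\phi\chi+\psi_\perp)e_a+\psi_8 ,
$$

where $\chi$ depends only on the $\mathbf x_i$ and $\psi_\perp$ is orthogonal to $\phi$ in the variable $\mathbf r$. We repeatedly use the hydrogen bound

$$
\frac\lambda2p^2-\frac Z{|\mathbf x-\mathbf c|}\ge-\frac{Z^2}{2\lambda}. \tag{13}
$$

It also holds for several attractive centers of total charge $Z$, by sharing the kinetic energy among them.

*Step 1: excited quarkonium.* By (13), $\pm f(\mathbf x_i)\le K_i\equiv p_i^2/4+1$. The Schwarz inequality then gives

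$$
2|\langle\psi_8|V_{81}|\psi_\perp\rangle|\le\sum_i\Big[\tfrac29\langle\psi_8|\Pi_iK_i|\psi_8\rangle+\langle\psi_\perp|K_i|\psi_\perp\rangle\Big]. \tag{14}
$$

Since $\frac14\sum p_i^2\ge\frac13\sum_{i<j}p_{ij}^2$, on the subspace of $\psi_\perp$ we have

$$
H_{11}-E_*-\sum_iK_i\ge\frac M3-3+\sum_{i<j}\Big(\frac{p_{ij}^2}3-\frac2{3r_{ij}}\Big)\ge\frac M3-4\ge0 . \tag{15}
$$

*Step 2: the octet block.* Distribute the light kinetic energy according to color, using the identity

$$
\sum_ip_i^2=\sum_i\Big[\tfrac78\Pi_ip_i^2+\tfrac58(1-\Pi_i)p_i^2+\tfrac14\Pi_i(p_j^2+p_k^2)\Big].
$$

Subtract the octet term of (14), and discard all repulsive terms except $1/(6r)$.

On the range of $\Pi_i$, quark $i$ has $\lambda=\frac78-\frac19=\frac{55}{72}$ and sees total charge $\frac76+\frac13$. By (13) this costs $\frac{81}{55}$. The pair $jk$ has $\lambda=\frac12$ and $Z=\frac23$, and costs $\frac49$. The constant in $\frac29K_i$ costs $\frac29$.

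On the range of $1-\Pi_i$, quark $i$ has $\lambda=\frac58$ and $Z=\frac23$, and costs $\frac{16}{45}$.

Both families of projectors sum to $\frac32$, and $\frac32(\frac{81}{55}+\frac49+\frac29+\frac{16}{45})<\frac{15}4$. Therefore

$$
H_{88}-E_*-\tfrac29\sum_i\Pi_iK_i\ge\mathcal D\equiv\frac{p_r^2}M+\frac1{6r}+\frac{4M}9-\frac{15}4>0 . \tag{16}
$$

Combining (14)–(16) with $h_B\ge E_B$,

$$
\langle\Psi|H-E_*|\Psi\rangle\ge\frac{2M+3}{12M}\|P\chi\|^2+\langle\psi_8|\mathcal D|\psi_8\rangle+2\,{\rm Re}\langle\psi_8|V_{81}|\phi\chi\rangle . \tag{17}
$$

*Step 3: ground-state quarkonium.* The function $V_{81}\phi\chi$ is odd in $\mathbf r$, and $\mathcal D$ preserves that parity. The even part of $\psi_8$ may thus be dropped. On odd functions, Hardy's inequality reads $p_r^2\ge9/(4r^2)$, so

$$
\mathcal D\ge B(r)=\frac9{4Mr^2}+\frac1{6r}+\frac{4M}9-\frac{15}4 .
$$

Complete the square and use $|V_{81}|^2\le\frac13\sum_if(\mathbf x_i)^2$. The last two terms of (17) are at least

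$$
-\frac13\sum_i\int\frac{\phi^2}{B(r)}\,f(\mathbf x_i)^2|\chi|^2\ \ge\ -1.18\,\langle B^{-1}\rangle_\phi\,\|P\chi\|^2 .
$$

Here we averaged over the directions of $\mathbf r$ and applied Lemma 3 at fixed light-quark separations, where $P$ is conjugate to each $\mathbf x_i$.

As a function of $r^2$, $B^{-1}$ is a harmonic sum of positive concave functions, and hence concave. Jensen's inequality gives

$$
\langle B^{-1}\rangle_\phi\le\Big[\Big(\frac13+\frac1{9\sqrt3}+\frac49\Big)M-\frac{15}4\Big]^{-1}\le\frac1{0.8419M-3.75}.
$$

Consequently

$$
\langle\Psi|H-E_*|\Psi\rangle\ge\Big[\frac{2M+3}{12M}-\frac{1.18}{0.8419M-3.75}\Big]\|P\chi\|^2 . \tag{18}
$$

The product $(2+3/M)(0.8419M-3.75)$ increases with $M$. At $M=12$ it exceeds $14.29$, while $12\times1.18=14.16$. The bracket is therefore positive, which proves (12).

If $H\Psi=E_*\Psi$, then (18) gives $P\chi=0$, and so $\chi=0$. Equation (17) then gives $\psi_8=0$, and the quarkonium gap gives $\psi_\perp=0$. ∎

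### C. Consequences

The masses used for pentaquarks in Ref. [2] are $m_q=362$ MeV and $m_b=5050$ MeV, so $M/m=13.95$. The other parameter set given there has $M/m=16.4$. Both theorems apply to both sets.

- **Quantum numbers.** Coupling $s_\ell=3/2$ to heavy-pair spin 1 gives $J^P=\frac12^-,\frac32^-,\frac52^-$. Heavy-pair spin 0 gives another $\frac32^-$. The level of Theorem 1 is thus a quartet below the $\Sigma_b^{(*)}B^{(*)}$ thresholds, which are degenerate in this model. It has the quantum numbers advocated in Refs. [3,11]. The same color–space eigenfunction also combines with the other mixed spin–isospin states.

- **Isospin.** Ref. [2] takes the light orbital and flavor functions to be symmetric. With $s_\ell=3/2$, the Pauli principle then allows only a light color singlet. Its octet states of that spin need mixed flavor symmetry, that is, $I=1/2$.

- **Mechanism.** Each term of (5) is a product of two color singlets, with no direct force between them. The binding comes entirely from light-quark exchange. It needs neither spin forces, nor meson exchange, nor the unphysical long-range van der Waals force of additive confinement [18].

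- **Depth.** For $M/m=13.95$, $m=362$ MeV and $\sigma=0.18\ {\rm GeV}^2$, the proof guarantees a binding energy of at least 0.1 MeV. This is a lower bound, not an estimate. Replacing the meson alone by its best single Gaussian would raise the threshold by 2.4 MeV, which is why Lemma 2 is needed.

- **Small additional forces.** The $I=1/2$ state of total quark spin $5/2$ stays bound if a sufficiently weak Coulomb term and sufficiently weak bounded central spin–spin terms are added. These preserve its channel and are form-bounded by $\varepsilon(H+1)$. By min–max, they move both the level and the bottom of the essential spectrum by $O(\varepsilon)$.

- **The zero-distance minimum.** Theorem 2 accounts for the collapse met in Ref. [2]. Once the heavy quarks move, the Coulomb energy is minimized by a ground-state quarkonium and a baryon that leaves it.

## IV. Conclusion

We have decided whether the hidden-bottom pentaquark is bound in the two spin-independent limits of the color-additive quark model, without a Born–Oppenheimer or frozen-color approximation. Linear confinement binds an $I=1/2$, $s_\ell=3/2$ quartet for $13.9\le M/m\le64$. The color-Coulomb force binds no channel for $M/m\ge12$.

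The proofs do not reach the charm mass ratio, about 5, and so do not assign the observed $P_c$ states. They also do not cover resonances, or the case in which Coulomb, confining and spin forces all have their phenomenological strengths. Stability here means stability within the five-quark model, which has no pair creation or annihilation.
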